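\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\LV}{\mathscr{L}_V}
\newcommand{\Ca}{\mathfrak{C}}
\newcommand{\one}{\mathbf{1}}

\title{Conjugacy Classes in Thompson's Group $V$ and Virtual Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chrisman, Liles and Molander extended Jones' construction of links to Thompson's group $V$ and showed that it produces all checkerboard colorable (CC) virtual links. We determine the links produced by each conjugacy class of $V$. If $g^2\neq 1$, the conjugates of $g$ already realize every CC virtual link, with a number of leaves linear in the size of a diagram. The two classes of involutions realize exactly the links having a diagram with one of two kinds of mirror symmetry. We prove the corresponding classification for the oriented subgroup $\vec V$, and give a condition under which the links of several elements can be prescribed at once. The same method shows that every nontrivial conjugacy class of $F$ realizes all links in $S^3$, which answers a question of Bao and Sheng.
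\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

Jones \cite{Jones} associated a link in $S^3$ to each element of Thompson's group $F$ and proved that every link arises in this way. Liles \cite{Liles} carried the construction over to $T$ and annular links. Recently Chrisman, Liles and Molander \cite{CLM} defined a map $\LV$ from $V$ to virtual link types \cite{Kauffman} that restricts to Jones' map on $F$. Their main theorem says that its image is the set of \emph{checkerboard colorable (CC)} virtual links, those having a checkerboard colored diagram on a closed oriented surface. They close by asking whether an element of finite order can give a nontrivial link.

Conjugate braids have the same closure. We show that $\LV$ behaves in the opposite way: one conjugacy class suffices for the realization theorem, unless a symmetry prevents it. The symmetry comes from the fact that $\LV(v^{-1})$ is a reflection of $\LV(v)$, so that an involution cannot give a trefoil, for example. Define a \emph{symmetric diagram} to be a checkerboard colored link diagram $D$ on a closed oriented surface, not necessarily connected, together with an orientation-reversing involution $\tau$ of the surface that preserves $D$, its over/under information and its coloring. Call it \emph{reflecting} if $\tau$ fixes a point of $D$, and \emph{free} otherwise.

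\begin{thm}\label{thmA}
Let $1\neq g\in V$ and let $L$ be a virtual link type.
\begin{enumerate}
\item If $g^2\neq1$, then $L$ is realized by a conjugate of $g$ if and only if $L$ is CC. If $L$ has a checkerboard colored diagram with $\nu$ crossings and $\mu$ components, the conjugate can be chosen with at most $K(\nu+\mu)+K_g$ leaves, where $K$ is an absolute constant and $K_g$ depends only on $g$.
\item If $g^2=1$ and $g$ has a fixed point, then $L$ is realized by a conjugate of $g$ if and only if $L$ has a reflecting symmetric diagram.
\item If $g^2=1$ and $g$ has no fixed point, then $L$ is realized by a conjugate of $g$ if and only if $L$ has a free symmetric diagram.
\end{enumerate}
\end{thm}

In particular, for each $k\ge3$, every CC virtual link is realized by an element of order $k$. Linear growth in (1) is the best possible, since an element with $N$ leaves gives a diagram with $2N-2$ classical crossings. For $F$, and with no condition on the conjugacy class, a linear bound is due to Golan and Sapir \cite[Theorem 6.13]{GS}.

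We obtain part (1) from a statement about several elements.

\begin{thm}\label{thmB}
Let $g_1,\dots,g_r\in V$, and suppose that for some point $p$ the $2r$ points $g_j^{\pm1}(p)$ are distinct. For any CC virtual links $L_1,\dots,L_r$ there is an $h\in V$ such that $\LV(h^{-1}g_jh)=L_j$ for all $j$.
\end{thm}

For example, an element of infinite order has a conjugate whose first $r$ powers give any prescribed CC links. For $r=1$ the hypothesis says exactly that $g_1^2\ne1$. For general $r$, it is not enough to assume that the elements $g_j^{\pm1}$ are distinct (Section \ref{sec:example}).

Generalizing a theorem of Aiello \cite{Aiello}, it is also shown in \cite{CLM} that an oriented subgroup $\vec V\subset V$ realizes all oriented \emph{almost classical (AC)} links. This can be strengthened in the same way.

\begin{thm}\label{thmC}
Theorems \ref{thmA}(1) and \ref{thmB} remain true with $\vec V$ in place of $V$ and oriented AC links in place of CC links. In the bound on leaves, the diagram is assumed to bound an oriented checkerboard surface.
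\end{thm}

The involutions of $\vec V$ are treated in Theorem \ref{thm:orinv}.

The closest earlier work on conjugacy classes is that of Bao and Sheng \cite{BS}. They showed that each link comes from infinitely many conjugacy classes of $F$, and that the classes of the generators $x_0$ and $x_1$ each produce infinitely many $2$-bridge links. They asked whether a given link can be produced from a given conjugacy class. In a related direction, Kodama and Takano \cite{KT} showed that the commutator subgroup of $F$ and many point stabilizers produce all links. We answer the question of Bao and Sheng.

\begin{thm}\label{thmD}
Let $g\in V$ with $g^2\neq1$, and let $L$ be a link in $S^3$. There is an $h\in F$ with $\LV(h^{-1}gh)=L$. In particular, every nontrivial conjugacy class of $F$ realizes all links under Jones' construction.
\end{thm}

All of these realizations are exact: no split unknots are added.

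The proofs have to overcome two difficulties. First, the diagram obtained by stacking $h$, $g$ and $h^{-1}$ is usually not reduced, and reduction changes the link. We avoid this by realizing an arbitrary tangle with a strand diagram whose merges all lead to one sink. Second, $h$ and $h^{-1}$ contribute mirror-image tangles. We break this symmetry with an element of $V$ whose own tangle is trivial, but which changes one prescribed tangle into another when it is reduced against it. Three tangles with prescribed pairwise unions enter here. This idea is in the spirit of Kinoshita's theorem on the constituent knots of $\theta$-curves \cite{Kinoshita} and of the tri-plane diagrams of Meier and Zupan \cite{MZ}, although we use neither.

Section \ref{sec:background} sets up strand diagrams and Tait graphs of tangles. Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{sec:real}, Theorem \ref{thmC} in Section \ref{sec:oriented}, and Theorem \ref{thmD} in Section \ref{sec:classical}. Section \ref{sec:questions} lists some questions.

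\section{Background}\label{sec:background}

In Section \ref{sec:strand} we fix notation for Thompson's groups. Section \ref{sec:tait} adapts virtual Tait graphs to tangles, and Section \ref{sec:LV} describes $\LV$ in these terms.

\subsection{Thompson's groups and strand diagrams}\label{sec:strand}
Let $\Ca=\{0,1\}^{\mathbb N}$, and let $\Ca_n$ be the disjoint union of $n$ ordered copies of $\Ca$. A \emph{cone} is the set of sequences in one copy that have a given finite prefix. A map is \emph{rigid} on a cone if it sends it to another cone by replacing the prefix. An \emph{$(m,n)$-map} is a homeomorphism $\Ca_m\to\Ca_n$ that is rigid on each cone of some finite partition. Then $V$ is the group of $(1,1)$-maps, and $F$ is the subgroup preserving the lexicographic order. In a product $ba$, the map $a$ is applied first. For $e\in V$, let $e[i]$ be the $(n,n)$-map that acts by $e$ on the $i$th copy and trivially on the others.

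An $(m,n)$-map is represented by abstract strand diagrams \cite{BM}. These have $m$ sources at the top and $n$ sinks at the bottom, and their other vertices are splits and merges. Composition is stacking and inversion is reflection. A diagram is \emph{reduced} if it contains neither of the following:
\begin{itemize}
\item[(I)] a split whose left and right outputs are the left and right inputs of one merge;
\item[(II)] a merge whose output is the input of a split.
\end{itemize}
Each map has a unique reduced diagram, which consists of a binary forest above an inverted binary forest, with their leaves identified by a bijection \cite{BM,CFP}. We identify a map with its reduced diagram. A strand is \emph{straight} if it joins a source directly to a sink.

\subsection{Tait graphs of virtual tangles}\label{sec:tait}

\begin{definition}
An \emph{$(m,n)$-graph} $A$ is a finite graph with signed edges, together with $m$ numbered \emph{inputs} and $n$ numbered \emph{outputs}, which are loose half-edges attached to vertices. The inputs, the outputs and the two halves of each edge are called \emph{ports}. The ports at each vertex are given a cyclic order, drawn clockwise. We write $\pi_A$ for the permutation taking each port to the next. The \emph{corner} $x$ is the sector leading from the port $x$ to $\pi_A(x)$. The \emph{size} $|A|$ is the number of vertices plus the number of ports.
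\end{definition}

Apart from \emph{isolated} vertices, which have no ports, the vertices of $A$ are the cycles of $\pi_A$.

Draw a disc for each vertex, a half-twisted band of the given sign for each edge, and a flat band from each input (output) to the top (bottom) of a rectangle. Let overlapping bands cross virtually. The boundary is a virtual tangle with $2m$ upper and $2n$ lower ends. It has one classical crossing for each edge, one connecting arc for each corner, and one circle for each isolated vertex, so it is determined by $A$ up to detour moves. We write $A\sim B$ if the tangles of $A$ and $B$ are virtually equivalent relative to their ends.

A checkerboard colored diagram on a surface gives a $(0,0)$-graph, its \emph{Tait graph}, with a vertex for each boundary circle of a black region and an edge for each crossing. The CC virtual links are exactly the links of $(0,0)$-graphs (see \cite[Section 2.5]{CLM}).

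We write $BA$ for $B$ stacked below $A$. Here the corners at the glued ports are spliced, and the resulting cycles of corners are the new vertices. We write $A\otimes B$ for $A$ and $B$ side by side. The reflection $A^*$ of $A$ in a horizontal line is obtained by exchanging inputs with outputs and reversing all signs and cyclic orders. Let $\one$ be the $(1,1)$-graph, and $\iota$ the $(0,1)$-graph, with one vertex and no edges. The \emph{closure} of a $(1,1)$-graph $A$ is $\iota^*A\iota$, that is, $A$ with its input and output erased. All these operations respect $\sim$.

The following Reidemeister moves preserve the tangle up to equivalence.
\begin{itemize}
\item[(RI)] Add or delete a \emph{pendant edge}, together with an endpoint that has no other port.
\item[(RIIa)] Exchange a flat band with a path of two oppositely signed edges whose middle vertex has no other port.
\item[(RIIb)] Add or delete two oppositely signed edges that bound an empty bigon.
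\end{itemize}
We will also use flat bands to change a tangle.

\begin{lemma}\label{lem:bands}
Let $A$ have no isolated vertices. Attach flat bands $b_1,\dots,b_s$ to its discs, where $b_l$ joins the corners $x_l\ne y_l$ and the feet of the bands occur along each corner in order of increasing $l$. The boundary of the resulting surface is the tangle of the graph $A'$ without isolated vertices that has the same ports and signed edges as $A$, and has
\[
\pi_{A'}=\pi_A\,(x_s\,y_s)\cdots(x_1\,y_1).
\]
\end{lemma}

\begin{proof}
The boundary follows a corner clockwise until it meets a foot, runs along the band, and continues clockwise from the other foot. The indices of the bands that it meets before reaching a port therefore increase. So no new circle is formed, and the arc leaving a port $x$ ends at $\pi_{A'}(x)$.
\end{proof}

\subsection{Links from $V$}\label{sec:LV}
Let $S$ be the $(1,2)$-graph with two vertices joined by a positive edge, with cyclic orders (input, edge, output 1) and (edge, output 2). For an $(m,n)$-map $a$, let $G(a)$ be the $(m,n)$-graph obtained from its reduced diagram by replacing each split by $S$, each merge by $S^*$, and each strand by a flat band. For $v\in V$, the link $\LV(v)$ is the link of the closure of $G(v)$ \cite[Sections 3.1--3.2]{CLM}. (Tangles were associated to planar strand diagrams in \cite{KLL}.) We have $G(a^{-1})=G(a)^*$. We also have $G(ba)=G(b)G(a)$, provided that the stacked diagram is reduced.

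Explicitly, the vertices of $G(a)$ are the leaves of $a$. A split gives a positive edge from the leftmost leaf below its left output, the \emph{upper parent}, to the leftmost leaf below its right output, the \emph{upper child}. The positive edges form a spanning forest whose roots carry the inputs. In the same way the merges give a negative spanning forest whose roots carry the outputs, and we speak of \emph{lower} parents and children. The cyclic order at a vertex $v$ is
\begin{equation}\label{eq:order}
(\,p_v,\ \text{ports leading to upper children},\ \text{ports leading to lower children},\ q_v\,).
\end{equation}
Here $p_v$ is an input or leads to the upper parent, and $q_v$ is an output or leads to the lower parent. The children are listed in the top-to-bottom order of their splits and merges.

Conversely, any graph made of two such rooted forests, with cyclic orders of the form \eqref{eq:order}, comes from a pair of binary forests with identified leaves. This pair fails to be reduced exactly when some vertex without children is both the last upper child and the first lower child of the same vertex.

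\section{Realization of CC Virtual Links in a Conjugacy Class}\label{sec:real}

Section \ref{sec:conc} realizes tangles by diagrams that can be stacked without reduction, and Section \ref{sec:switch} constructs the elements that break the mirror symmetry. Theorem \ref{thmB} and Theorem \ref{thmA}(1) follow in Section \ref{sec:proofB}. Involutions are treated in Section \ref{sec:inv}. The constants implied by $O(\cdot)$ are absolute.

\subsection{Concentrated diagrams}\label{sec:conc}

\begin{definition}\label{def:conc}
An $(m,n)$-map is \emph{concentrated on} $Z\subset\{1,\dots,n\}$ if, in its reduced diagram,
\begin{itemize}
\item[(a)] every sink fed directly by a merge belongs to $Z$, and
\item[(b)] no split has both outputs ending directly at sinks.
\end{itemize}
\end{definition}

In the Tait graph, (a) says that the vertices carrying outputs outside $Z$ have no lower children. A split violating (b) gives a positive edge both of whose ends carry outputs, and whose child end has no upper children.

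\begin{lemma}\label{lem:stack}
Let $a$ and $b$ be maps to $\Ca_n$ concentrated on $Z$ and $Z'$, and let $k$ be an $(n,n)$-map. Suppose that the strands of $k$ which start in $Z$ or end in $Z'$ are straight, and that none does both. Then the stack of $a$, $k$ and $b^{-1}$ is reduced. Hence
\[
G(b^{-1}ka)=G(b)^*G(k)G(a).
\]
In particular, this applies when $k$ is the identity and $Z\cap Z'=\emptyset$.
\end{lemma}

\begin{proof}
A reduction would involve vertices from two different layers, so its upper vertex lies in $a$ or its lower vertex lies in $b^{-1}$. By symmetry, assume the former. Type (I) is excluded by condition (b) for $a$. For type (II), the strand leaving the merge exits $a$ in $Z$. It passes straight through $k$ and enters $b^{-1}$ outside $Z'$. By condition (a) for $b$, it does not then end at a split.
\end{proof}

\begin{lemma}\label{lem:real}
For every $(1,n)$-graph $A$ and every $c\in\{1,\dots,n\}$ there is a $(1,n)$-map $a$, concentrated on $\{c\}$, with $G(a)\sim A$. It can be chosen with $O(|A|)$ leaves.
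\end{lemma}

\begin{proof}
By (RI), assume that $A$ has no isolated vertices. Call a port \emph{upper} if it is the input or half of a positive edge, and \emph{lower} otherwise.

\emph{Step 1.} Mark the input, all outputs, and one port of each edge. Attach a negative pendant edge immediately before each marked upper port, and a positive pendant edge immediately after each marked lower port. Call the result $A'$, so that $A'\sim A$. Let $\Lambda$ be the set of corners between a marked port and the port added next to it. Each $\lambda\in\Lambda$ leads from a lower port $q_\lambda$ to an upper port $p_\lambda$. The ports $p_\lambda,q_\lambda$ comprise the input, the outputs, and exactly one port of each edge of $A'$.

\emph{Step 2.} We reassemble the ports and edges of $A'$ into a graph $B$ with vertex set $\Lambda$. Attach $p_\lambda$ and $q_\lambda$ to the vertex $\lambda$. Choose a tree spanning $\Lambda$, rooted at the vertex carrying the input. For each other vertex $\lambda$, attach the remaining port of the edge containing $p_\lambda$ to the parent of $\lambda$. Do the same for the negative edges and the ports $q_\lambda$, using a tree that is rooted at the vertex carrying output $c$ and whose other vertices are all those carrying no output. Give $B$ cyclic orders of the form \eqref{eq:order}.

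Let $X$ be the set of upper ports, and let $Y$ be the set of ports of $B$ leading to lower children. Both are nonempty. Since $\pi_B(q_\lambda)=p_\lambda=\pi_{A'}(q_\lambda)$, the permutation $\rho=\pi_B^{-1}\pi_{A'}$ is supported on $X\sqcup Y$. We can therefore write
\[
\rho=(x_s\,y_s)\cdots(x_1\,y_1),\qquad x_l\in X,\quad y_l\in Y,\quad s=O(|A|).
\]
By appending squares of transpositions, we arrange that every element of $X$ occurs among the $x_l$.

\emph{Step 3.} Attach the corresponding flat bands to $B$ as in Lemma \ref{lem:bands}. Use (RIIa) to replace the $l$th band by a new vertex, joined to the corner $x_l$ by a positive edge and to the corner $y_l$ by a negative edge. The resulting graph $B'$ satisfies $B'\sim A'\sim A$. Each new vertex has one upper parent, one lower parent and no children. By the choice of $X$ and $Y$, the cyclic orders still have the form \eqref{eq:order}. So $B'$ comes from a pair of forests, which represents a $(1,n)$-map $a$.

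Every old vertex $\lambda$ has an upper child in $B'$, because $p_\lambda$ occurs among the $x_l$. The first lower child of any vertex is old, because new ports leading to lower children were inserted only after old ones. Hence the pair of forests is reduced, and $G(a)=B'$. The vertices carrying outputs are old, so they have upper children, which gives Definition \ref{def:conc}(b). Among them, only the one carrying output $c$ has lower children, which gives (a).
\end{proof}

\subsection{Switches}\label{sec:switch}

\begin{definition}
A \emph{switch} is a pair $(\xi,\eta)$ of $(N,1)$-graphs, with $N\geq3$, such that $\xi\eta^*\sim\one$.
\end{definition}

Suppose we are given distinct $c_1,\dots,c_r\in\{1,\dots,n\}$ and switches $(\xi_j,\eta_j)$ for $1\le j\le r$. Let $\Theta_0$ be obtained from $\one^{\otimes n}$ by replacing the factor in position $c_j$ by $\eta_j$, for every $j$. For $j\ge1$, let $\Theta_j$ be obtained from $\Theta_0$ by changing the single factor $\eta_j$ to $\xi_j$.

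\begin{lemma}\label{lem:switch}
Let $A_0,\dots,A_r$ be $(1,n)$-graphs and let $c_1,\dots,c_r$ be distinct outputs. There are switches $(\xi_j,\eta_j)$ and a graph $C$ such that $\Theta_jC\sim A_j$ for $0\le j\le r$. If $r=1$, they can be chosen of size $O(|A_0|+|A_1|)$.
\end{lemma}

\begin{proof}
Add pendant edges so that the $A_j$ have no isolated vertices, and have the same number of edges of each sign. Identify their ports, respecting signed edges, the input and the outputs. Then the graphs differ only in the permutations $\pi_{A_j}$. For $j\ge1$, let $o_j$ be the corner of $A_0$ that ends at output $c_j$, and write
\[
\pi_{A_0}^{-1}\pi_{A_j}=(o_j\ x_{j,s_j})\cdots(o_j\ x_{j,1}).
\]
We may take $s_j$ to be at least $2$ and at most a constant times the number of ports.

Form $C$ from $A_0$ by attaching a new output to the corner $x_{j,l}$ for each pair $(j,l)$. For fixed $j$, place these outputs along each corner in order of increasing $l$, and number them in that order directly after $c_j$. Put $\eta_j=\one\otimes(\iota^*)^{\otimes s_j}$. Let $\xi_j$ be a single vertex whose ports are its $s_j+1$ inputs in order, followed by its output.

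Gluing $\iota$ or $\iota^*$ to a port erases that port. Hence $\xi_j\eta_j^*=\one$ and $\Theta_0C=A_0$. The surface of $\Theta_jC$ is that of $A_0$ with flat bands from $o_j$ to $x_{j,1},\dots,x_{j,s_j}$, attached in this order. By Lemma \ref{lem:bands}, $\Theta_jC\sim A_j$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $A_0,\dots,A_r$ be $(1,n)$-graphs and let $c_1,\dots,c_r$ be distinct outputs. There are $(1,n)$-maps $a_0,\dots,a_r$ concentrated on $\{c_1,\dots,c_r\}$, and elements $e_1,\dots,e_r\in V$, such that
\[
G(a_j)\sim A_j\quad(0\le j\le r),\qquad a_j=e_j[c_j]\,a_0\ \text{ and }\ G(e_j)\sim\one\quad(1\le j\le r).
\]
If $r=1$, they can be chosen with $O(|A_0|+|A_1|)$ leaves.
\end{proposition}

\begin{proof}
Take $C$ and $(\xi_j,\eta_j)$ from Lemma \ref{lem:switch}. Call the outputs of $C$ that feed the $j$th switch the $j$th \emph{block}. Lemma \ref{lem:real} gives maps $z$, $x_j$, $y_j$ such that
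\begin{itemize}
\item $G(z)\sim C$, and $z$ is concentrated on the first sink of the first block;
\item $G(x_j)\sim\xi_j^*$, and $x_j$ is concentrated on its second sink;
\item $G(y_j)\sim\eta_j^*$, and $y_j$ is concentrated on its third sink.
\end{itemize}
Let $b_0$ be obtained from the identity of $\Ca_n$ by replacing strand $c_j$ by $y_j$, for every $j$. Let $b_j$ be obtained from $b_0$ by changing $y_j$ to $x_j$. Define
\[
a_j=b_j^{-1}z,\qquad e_j=x_j^{-1}y_j .
\]
Since $x_j^{-1}=e_jy_j^{-1}$, we have $a_j=e_j[c_j]a_0$. The maps $x_j$ and $y_j$ are concentrated on disjoint sets, and so are $b_j$ and $z$. By Lemma \ref{lem:stack}, the stacks defining $e_j$ and $a_j$ are reduced, and
\[
G(e_j)\sim\xi_j\eta_j^*\sim\one,\qquad G(a_j)\sim\Theta_jC\sim A_j .
\]
In $a_j$, the sinks $c_1,\dots,c_r$ are fed by merges. Each other sink is joined by a straight strand of $b_j^{-1}$ to a sink of $z$ outside the blocks. Both conditions of Definition \ref{def:conc} for $a_j$ therefore follow from those for $z$.
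\end{proof}

\subsection{Realizing CC virtual links}\label{sec:proofB}

\begin{proof}[Proof of Theorem \ref{thmB}]
\emph{Step 1: a partition.} The points $p$ satisfying the hypothesis form a nonempty open set, and none of them is fixed by any $g_j$. Since $V$ is countable, we can choose such points $p_1,\dots,p_r$ that lie in distinct $V$-orbits and are not eventually periodic sequences. An element of $V$ that fixes a sequence which is not eventually periodic is the identity near it.

Let $W$ be the set of products of at most two of the $g_j^{\pm1}$, including the identity. Choose cones $u_i\ni p_i$ so small that every product of at most three of the $g_j^{\pm1}$ is rigid on each $u_i$. Shrinking them further, we arrange that for $w,w'\in W$ the cones $wu_i$ and $w'u_l$ are equal if $wp_i=w'p_l$, and disjoint otherwise. Extend these cones to a partition $U_1,\dots,U_n$ of $\Ca$ into cones on which all the $g_j$ are rigid, numbered from left to right. Let $t$ be the $(1,n)$-map sending $U_i$ rigidly onto the $i$th copy of $\Ca$, and put $k_j=tg_jt^{-1}$.

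Any two cones $g_jU_i$ and $U_l$ are nested or disjoint. So each component of the reduced diagram of $k_j$ is a tree, an inverted tree or a straight strand. Consequently $G(k_j)$ is a forest, and each of its components has an input.

Define indices $c_i,d_i$ by $U_{c_i}=u_i$ and $U_{d_i}=g_iu_i$. These $2r$ indices are distinct, and every strand of $k_j$ that starts or ends at one of them is straight. The $p_i$ lie in distinct orbits, and we have $g_jp_i\ne p_i$, $g_jg_ip_i\neq p_i$, and $g_jp_i\ne g_ip_i$ for $i\ne j$. Therefore:
\begin{itemize}
\item[($*$)] the only strands of $k_j$ that both start and end at these indices are $c_j\to d_j$ and possibly some strands $d_i\to d_i$.
\end{itemize}

\emph{Step 2: the tangles.} Let $A_0=\one\otimes\iota^{\otimes(n-1)}$, and let $w_i$ be its vertex carrying output $i$. For $j\geq1$, let $\Gamma_j$ be a Tait graph of $L_j$, and fix a vertex $v_j$ of $\Gamma_j$. In each component of $G(k_j)$ choose one input. Form $A_j$ from the disjoint union of $A_0$ and $\Gamma_j$ by adding an edge from $v_j$ to $w_i$ for each chosen input $i$. The closure of $A_0^*G(k_j)A_j$ is $\Gamma_j$ with some trees attached at $v_j$. By (RI), its link is $L_j$.

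\emph{Step 3: the conjugator.} Apply Proposition \ref{prop:key} to $A_0,\dots,A_r$ and $c_1,\dots,c_r$. Put
\[
E=e_1[d_1]\cdots e_r[d_r],\qquad h=t^{-1}E^{-1}a_0\in V .
\]
Then $h^{-1}g_jh=a_0^{-1}(Ek_jE^{-1})a_0$.

The map $Ek_jE^{-1}$ is obtained from $k_j$ by inserting $e_i$ in the straight strand ending at $d_i$, and $e_i^{-1}$ in the straight strand starting at $d_i$, for every $i$. On a strand $d_i\to d_i$ the two insertions cancel, and we omit them. By ($*$), no other strand receives two insertions. Also by ($*$), the only strand starting or ending at some $c_i$ that receives an insertion is $c_j\to d_j$, which receives $e_j$. Let $k_j'$ be the diagram with all the insertions except this one. Then
\[
Ek_jE^{-1}=k_j'\,e_j[c_j],\qquad\text{and so}\qquad h^{-1}g_jh=a_0^{-1}k_j'a_j .
\]
The diagram $k_j'$ is reduced, since each insertion replaces an entire component. Moreover $G(k_j')\sim G(k_j)$, since $G(e_i^{\pm1})\sim\one$. The strands of $k'_j$ that start or end in $\{c_1,\dots,c_r\}$ are straight, and none does both. Lemma \ref{lem:stack} gives
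\[
G(h^{-1}g_jh)=G(a_0)^*\,G(k_j')\,G(a_j)\sim A_0^*\,G(k_j)\,A_j .
\]
By Step 2, $\LV(h^{-1}g_jh)=L_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(1)]
Every $\LV(v)$ is CC. Conversely, if $g^2\neq1$ then $g(p)\neq g^{-1}(p)$ for some $p$, so Theorem \ref{thmB} applies with $r=1$. In its proof, $n$ depends only on $g$, and $|A_0|+|A_1|=O(\nu+\mu+n)$. By Proposition \ref{prop:key}, the diagram $a_0^{-1}k_1'a_1$ has $O(\nu+\mu+n)$ leaves.
\end{proof}

\subsection{Involutions}\label{sec:inv}
We first express symmetric diagrams in terms of Tait graphs. A \emph{symmetry} of a $(0,0)$-graph $\Gamma$ without isolated vertices is an involution $\tau$ of its ports that takes each edge to an edge of the opposite sign and satisfies $\tau\pi_\Gamma\tau=\pi_\Gamma^{-1}$.

The involution of a symmetric diagram reverses cyclic orders and Tait signs. It thus induces a symmetry of the Tait graph, once isolated vertices have been removed by adding symmetric pairs of pendant edges. Conversely, a symmetry of $\Gamma$ extends to an orientation-reversing involution of the closed surface in which $\Gamma$ is cellularly embedded, and the medial diagram is then symmetric. No port or crossing is fixed. A vertex that is mapped to itself is reflected, so exactly two of its corners are mapped to themselves. Hence the diagram is reflecting if and only if some vertex is $\tau$-invariant.

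\begin{proof}[Proof of Theorem \ref{thmA}(2) and (3)]
Let $v\in V$ be an involution. Its reduced diagram equals that of $v^{-1}$. So its two trees coincide, and $v$ permutes their leaves rigidly. This permutation exchanges the positive and negative trees of the closure of $G(v)$ and reverses the orders \eqref{eq:order}. It is therefore a symmetry. Its invariant vertices are the leaves fixed by $v$, and such leaves exist exactly when $v$ has a fixed point. This proves that the conditions are necessary.

It also shows that $\Ca=P\sqcup vP\sqcup Q$, where $P\neq\emptyset$ and the fixed set $Q$ are finite unions of cones. Any two nonempty finite unions of cones can be cut into the same number of cones. Given two involutions that both have, or both lack, fixed points, we can thus match their sets $P$ and $Q$ by piecewise rigid maps and extend equivariantly. So they are conjugate in $V$. It remains to realize a given $(\Gamma,\tau)$ by \emph{some} involution, having fixed points exactly when $\tau$ has an invariant vertex.

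Call a corner \emph{descending} if it leads from a positive edge to a negative edge, and \emph{ascending} in the opposite case. The two kinds are equally numerous at each vertex. Since $\tau$ reverses both signs and cyclic orders, it preserves each kind, and every invariant corner is of one of the two kinds.

We make two adjustments by (RI). First, attach a positive and a negative pendant edge, in this order, next to a boundary point not fixed by $\tau$, and attach their images too. This creates a descending corner that is not invariant. Second, inserting a symmetric pair of pendant edges in an invariant corner produces a new invariant corner of whichever kind we choose. In this way, give each invariant vertex one invariant corner of each kind.

Now the descending and ascending corners form isomorphic $\tau$-sets. Number them $\delta_1,\dots,\delta_n$ and $\alpha_1,\dots,\alpha_n$ so that $\tau\delta_i=\delta_{\sigma(i)}$ and $\tau\alpha_i=\alpha_{\sigma(i)}$ for one permutation $\sigma$. It has order two, and it fixes an index exactly when $\tau$ has an invariant vertex.

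Cut all these corners at their midpoints. The part containing the positive edges is the tangle of a $(0,n)$-graph $A'$, in which the first half of $\delta_i$ ends at output $i$ and the second half of $\alpha_i$ starts there. The other part is its image under $\tau$. Regarding $\sigma$ as the $(n,n)$-map that permutes the copies of $\Ca$, we get $\Gamma=(A')^*G(\sigma)A'$.

Form $A$ by adding an input in any corner of $A'$, and choose $c$ with $\sigma(c)\ne c$. By Lemma \ref{lem:real}, there is a map $a$ concentrated on $\{c\}$ with $G(a)\sim A$. By Lemma \ref{lem:stack}, the involution $v=a^{-1}\sigma a$ satisfies $G(v)\sim A^*G(\sigma)A$. Hence $\LV(v)$ is the link of $\Gamma$. Finally, $v$ has a fixed point if and only if $\sigma$ fixes an index.
\end{proof}

\subsection{Example: elements with disjoint supports}\label{sec:example}
Suppose that $1\neq v\in V$ is the identity near both $000\cdots$ and $100\cdots$. The leaves $w$ and $z$ containing these points are then fixed by $v$. So $z$ is both the first upper child and the last lower child of $w$. In the closure of $G(v)$, each of $w$ and $z$ has a corner leading from the negative edge $wz$ to the positive edge $wz$. These two corners close up to a link component that uses only one strand at each of the two crossings. Thus $\LV(v)$ has at least two components.

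Now let $g_1,g_2,g_3$ be elements of order three supported in disjoint cones. The six elements $g_j^{\pm1}$ are distinct. For any $h$, however, the support of some $h^{-1}g_jh$ misses both of the points above. The three links $\LV(h^{-1}g_jh)$ are therefore never all knots.

\section{The Oriented Subgroup $\vec V$}\label{sec:oriented}

Section \ref{sec:colored} adds orientations to the lemmas of Section \ref{sec:real}, and Section \ref{sec:AC} deduces the realization theorems.

\subsection{Colored graphs}\label{sec:colored}
A graph is \emph{colored} if its vertices are labeled $\pm$ so that the ends of every edge have opposite labels. Ports and corners take the color of their vertex. A coloring orients the surface, and hence the tangle. In this section $\sim$ denotes equivalence of oriented tangles. Every oriented AC link has a colored Tait graph (\cite[Proposition 5.8]{BCK}; see \cite[Section 4.2]{CLM}).

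If the copies of $\Ca$ in $\Ca_n$ are colored, give a cone the color of its copy when its prefix contains an even number of $1$'s, and the opposite color otherwise. A map is \emph{even} if its rigid pieces all preserve the colors of cones, and \emph{odd} if they all reverse them. Thus $a$ is even exactly when the colors of its sources and sinks extend to a coloring of $G(a)$. By \cite[Section 4.1]{CLM}, $\vec V$ is the group of elements of $V$ that are even or odd. For $v\in\vec V$, the link $\LV(v)$ is AC, and it is oriented by the coloring of $G(v)$ with positive input.

\begin{lemma}\label{lem:colored}
Lemmas \ref{lem:real} and \ref{lem:switch} and Proposition \ref{prop:key} hold for colored graphs, provided that $A_0,\dots,A_r$ have the same colors at their inputs and outputs. All graphs produced are colored, and all maps produced are even.
\end{lemma}

\begin{proof}
In Lemma \ref{lem:real}, add pendant edges so that $A$ has at least two edges, and choose the marked ports of the edges to include both colors. Give the vertex $\lambda$ of $B$ the color of the corner $\lambda$. Each of the two trees of Step 2 then has non-root vertices of both colors. Choose it as follows: join the root to all vertices of the opposite color, and join one of these to all remaining vertices. Then $B$ is colored, each port has the same color in $B$ as in $A'$, and both $X$ and $Y$ contain ports of both colors. So $\rho$ preserves colors, and we can take $x_l$ and $y_l$ of equal color for every $l$. Give the $l$th new vertex the opposite color. The rest of the proof is unchanged.

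In Lemma \ref{lem:switch} we need a corner $o_j$ of each color. In each of $A_0,\dots,A_r$, insert two copies of $\iota$ directly after each output $c_j$, colored oppositely to $c_j$. Call the resulting graphs $A_0',\dots,A_r'$.

Let $\beta$ and $\gamma$ be the following $(3,1)$-graphs. One vertex carries input 1 and the output. It is joined by negative edges $f_2,f_3$ to two further vertices, which carry inputs 2 and 3. Its cyclic order is (input, $f_2$, $f_3$, output) in $\beta$, and (input, $f_3$, $f_2$, output) in $\gamma$. By (RI), gluing either $\beta$ or $\gamma$ to each of the $r$ triples of outputs of $A_i'$ returns $A_i$. By (RIIa), $\beta\gamma^*$ is $\one$ with two interlaced flat bands attached to one corner. Two such bands leave a single boundary arc, so $\beta\gamma^*\sim\one$.

Now run the proof of Lemma \ref{lem:switch} on the $A_i'$. Every edge has one port of each color, so the ports can be identified preserving colors. Then $\pi_{A_0'}^{-1}\pi_{A_j'}$ is the product of a permutation of the ports of one color and a permutation of the ports of the other. Treat these two factors separately, using the corners that end at the first and second outputs of the $j$th triple. This gives colored pairs $(\xi',\eta')$ and $(\xi'',\eta'')$ with $\xi'(\eta')^*=\xi''(\eta'')^*=\one$. The required switch is
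\[
\xi_j=\beta\,(\xi'\otimes\xi''\otimes\one),\qquad \eta_j=\gamma\,(\eta'\otimes\eta''\otimes\one).
\]

Finally, the maps in Proposition \ref{prop:key} are built from maps given by Lemma \ref{lem:real} and their inverses, so they are even.
\end{proof}

\subsection{Realizing AC virtual links}\label{sec:AC}

\begin{proof}[Proof of Theorem \ref{thmC}]
Follow the proof of Theorem \ref{thmB}. Give the $i$th copy of $\Ca$ and the vertex $w_i$ the color of $U_i$. Then $t$ is even and the input of $A_0$ is positive. Take $\Gamma_j$ to be a colored Tait graph of $L_j$. In Step 2, join $v_j$ to $w_i$ by a path of length one or two, whichever makes $A_j$ colored. By Lemma \ref{lem:colored}, $a_0$ and the $e_j$ are even, so $h\in\vec V$.

The equivalence $G(h^{-1}g_jh)\sim A_0^*G(k_j)A_j$ respects orientations, where the colors of $A_0^*$ are reversed if $g_j$ is odd. In either case $A_j$, and hence $\Gamma_j$, keeps its given coloring. Thus $\LV(h^{-1}g_jh)=L_j$ as oriented links. The count of leaves is as before.
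\end{proof}

\begin{theorem}\label{thm:orinv}
Let $g\in\vec V$ be an involution. An oriented virtual link is realized by a conjugate of $g$ in $\vec V$ if and only if it has a colored Tait graph with a symmetry $\tau$ such that
\begin{enumerate}
\item $\tau$ preserves all colors if $g$ is even, and reverses all colors if $g$ is odd;
\item $\tau$ has an invariant vertex exactly when $g$ has a fixed point.
\end{enumerate}
\end{theorem}

\begin{proof}
We follow Section \ref{sec:inv}. Parity is invariant under conjugation in $\vec V$, and the symmetry found there is the permutation of the leaves. This gives necessity.

A nonempty finite union of cones can be cut into $m$ cones of each color for all large $m$: cut it into $m$ cones and halve each. So the sets $P$ and $Q$ can be matched by even maps. Two involutions of equal parity that both have, or both lack, fixed points are therefore conjugate in $\vec V$.

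For sufficiency, we need $\delta_i$ and $\alpha_i$ to have the same color. If $\tau$ preserves colors, number the corners of each color separately. If $\tau$ reverses colors, every orbit contains one corner of each color, so any matching of the orbits will do. Now attach the input at a positive vertex of $A'$ and use Lemma \ref{lem:colored}. Then $a$ is even, and $a^{-1}\sigma a$ has the parity of $g$.
\end{proof}

\section{Classical Links from Conjugacy Classes of $F$}\label{sec:classical}

The flat bands used in Section \ref{sec:real} destroy planarity. Here we give planar versions of Lemmas \ref{lem:real} and \ref{lem:switch}, and then deduce Theorem \ref{thmD}.

\subsection{Planar tangles}
Call a tangle \emph{classical} if it has no virtual crossings and consists of a vertical strand at the far left together with a tangle lying to its right. Shade it so that the leftmost region is white. After Reidemeister moves that make the right-hand part of the diagram connected, it is the tangle of a plane graph without isolated vertices, in which input 1 directly follows output 1. We use the same letter for the tangle and the graph.

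The last two steps of the next proof use the local corrections of Jones \cite[Section 5.3]{Jones}.

\begin{lemma}\label{lem:planarreal}
For every classical $(1,n)$-graph $A$ and every $c\in\{1,\dots,n\}$ there is an order-preserving $(1,n)$-map $a$, concentrated on $\{c\}$, with $G(a)\sim A$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $B$ be $\one^{\otimes n}$, with vertices $v_1,\dots,v_n$, together with positive edges $v_{i-1}v_i$ for $2\le i\le c$. Its tangle is a braid, so $A\sim BR$ for some classical $R$. Regard the flat band from $R$ to $v_i$ as an edge $f_i$ of sign $0$. Slide the input of $R$ along the left side of $f_1$ to $v_1$. By (RIIa), an edge of sign $0$ or $\pm1$ may be replaced by any path whose signs have the same sum.

\emph{Step 2.} Place $v_1,\dots,v_n$ in order on a horizontal axis, with the input pointing up, the outputs pointing down, and the edges $v_{i-1}v_i$ above the axis. Choose an interval $J$ of the axis between $v_c$ and $v_{c+1}$, or to the right of $v_n$ if $c=n$. By a planar isotopy, put the vertices of $R$ in $J$. Arrange also that the interior of each $f_i$ and of each edge of $R$ crosses the axis transversally, at least twice, and only in $J$. Make these crossing points into vertices. Give each resulting edge the sign $+$ if it is above the axis and $-$ if it is below.

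Each original edge is now a path, possibly with the wrong sum of signs. To correct it, replace one of its crossing points by a short row of vertices joined consecutively by small semicircles, and attach the two old edges at the two ends of the row. Each upper semicircle adds $1$ to the sum and each lower one subtracts $1$, so any sum can be reached.

We obtain a plane graph equivalent to $A$, without loops, multiple edges or isolated vertices. Draw its edges as semicircles. Call the vertices in $J$ \emph{inner}. A \emph{left edge} of a vertex is one whose other end lies to its left. Each $v_i$ with $i\geq2$ has exactly one left edge, which is upper.

\emph{Step 3.} Suppose an inner vertex $v$ has $d\ge2$ upper left edges. Insert vertices $v',v''$ just to its right. Join $v$ to $v'$ by an upper edge and $v'$ to $v''$ by a lower edge. Transfer to $v''$ all right edges of $v$ and its $d-1$ outermost upper left edges. This is a move (RIIa). Now $v$ and $v'$ each have one upper left edge, while $v''$ has $d-1$ upper left edges and one lower left edge. Repeating this operation and its mirror image, we arrange that every vertex has at most one left edge on each side of the axis. No multiple edges are created.

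\emph{Step 4.} If an inner vertex has just one left edge, supply the missing one by (RI), using a new vertex just to its left. Then use (RIIb) to join every inner vertex without left edges to its left neighbor by two edges. That neighbor is inner or is $v_c$.

Now each vertex except $v_1$ has exactly one upper left edge. Each inner vertex has exactly one lower left edge, and the $v_i$ have none. The cyclic orders have the form \eqref{eq:order}, so the graph comes from a pair of forests. Since semicircles do not cross, the leaves of both forests occur in their order along the axis (compare \cite[Lemma 4.1.4]{Jones}). The resulting map $a$ is therefore order preserving.

The only double edges are those added by (RIIb), and the right endpoint of each already had another edge. So the pair of forests is reduced. Among the $v_i$, only $v_c$ has lower children. The only edges joining two of the $v_i$ are the $v_{i-1}v_i$ with $i\le c$, and for these $v_i$ has an upper child coming from $f_i$. Hence $a$ is concentrated on $\{c\}$.
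\end{proof}

\begin{lemma}\label{lem:planarswitch}
Let $A_0,A_1$ be classical $(1,n)$-graphs and let $c_1$ be an output. There are a classical $C$ and a switch $(\xi_1,\eta_1)$ of classical graphs such that $\Theta_0C\sim A_0$ and $\Theta_1C\sim A_1$.
\end{lemma}

\begin{proof}
Set the leftmost strand aside. For a braid word $\omega$ on an odd number $M$ of strands, let $P(\omega)$ be the plat obtained by joining adjacent ends in pairs, except for the first upper end and the first $2n-1$ lower ends. Pulling maxima up and minima down, we write $A_0$ and $A_1$ as $P(\omega_0)$ and $P(\omega_1)$ with the same $M\geq3$. After inserting canceling pairs of letters, $\omega_0$ involves every braid generator.

The diagram $P(\omega_0\omega_1)$ is then connected and has $s\ge2$ crossings. Smoothing the crossings of $\omega_1$ vertically gives $A_0$, and smoothing those of $\omega_0$ gives $A_1$. Each crossing is smoothed in exactly one of the two.

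Choose a spanning tree of the underlying plane graph on the crossings. Add to it the edge leading to the right-hand end of output $c_1$, and root it at that end. A thin neighborhood $\Delta$ of this tree is a disc containing all the crossings. Apart from the root, the diagram meets $\partial\Delta$ in $4s-2(s-1)-1=2s+1$ points. Shrink $\Delta$ by a planar isotopy to a small box at the root.

Let $C$ be the part of the diagram above the level of this box, with the leftmost strand restored. Let $\eta_1$ and $\xi_1$ be the contents of the box in $A_0$ and $A_1$ respectively, each together with the vertical strand on its left. These are classical, with $s+1\ge3$ inputs, and $\Theta_jC\sim A_j$ for $j=0,1$.

The tangle $\xi_1\eta_1^*$ is the vertical strand together with two mirror-image copies of $\Delta$, glued along the $2s+1$ points. Take a vertex of the tree that is farthest from the root. Three of its four ends are joined directly to the corresponding ends of its mirror image. One of these two sites is a crossing and the other is a smoothing, so together they form a single arc with one curl. Removing the curl leaves the same configuration for a tree with one vertex fewer. By induction, $\xi_1\eta_1^*\sim\one$.
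\end{proof}

\subsection{Realizing classical links}

\begin{proof}[Proof of Theorem \ref{thmD}]
Follow the proof of Theorem \ref{thmB} with $r=1$. Take $\Gamma_1$ to be a plane Tait graph of $L$, with $v_1$ on its outer face. Draw it above the vertices of $A_0$ and to the right of the input. Then $A_0$ and $A_1$ are classical.

In the proof of Proposition \ref{prop:key}, use Lemmas \ref{lem:planarreal} and \ref{lem:planarswitch} in place of Lemmas \ref{lem:real} and \ref{lem:switch}. The maps $z,x_1,y_1$ are then order preserving, and hence so are $a_0$ and $e_1$. So is $t$. Therefore $h=t^{-1}E^{-1}a_0$ lies in $F$, and $\LV(h^{-1}gh)=L$.

If $1\ne g\in F$, then $g^2\neq1$ because $F$ is torsion-free. In this case $\LV(h^{-1}gh)$ is Jones' classical link. It is isotopic to $L$, since virtually equivalent classical links are isotopic \cite{Kuperberg}.
\end{proof}

\section{Future Directions and Open Questions}\label{sec:questions}

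Theorem \ref{thmB} gives a sufficient condition for the links of several elements to be independent, and Section \ref{sec:example} shows that some dynamical condition is needed.

\begin{question}
For exactly which tuples $g_1,\dots,g_r\in V$ does the conclusion of Theorem \ref{thmB} hold?
\end{question}

Theorem \ref{thmD} applies to elements of $T$, but it does not keep track of the position of a link in the annulus. Its proof also does not respect colorings.

\begin{question}
Does every conjugacy class of $T$ with $g^2\ne1$ realize all CC annular links in the sense of \cite{Liles}? Does every nontrivial conjugacy class of Jones' oriented subgroup $\vec F$ realize all oriented links?
\end{question}

\end{document}
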